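\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vmo}{\operatorname{VMO}}
\newcommand{\bmo}{\operatorname{BMO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp exponent in a two-phase problem]{The sharp exponent in a two-phase problem for harmonic measure in VMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
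Let $\Omega^+\subset\R^{n+1}$ be a vanishing Reifenberg flat domain, and let $\omega^+,\omega^-$ be its interior and exterior harmonic measures. Tolsa showed that, in the plane, the conditions $\omega^-\in A_\infty(\omega^+)$ and $N\in\vmo(\omega^+)$, where $N$ is the unit normal, do not force $\log\frac{d\omega^-}{d\omega^+}\in\vmo(\omega^+)$. We determine, in every dimension, how regular the density can be in such a counterexample. Put $p_*=(2+\sqrt5)/4$. We construct a counterexample with $\omega^+$-a.e.\ constant normal whose density satisfies the reverse H\"older inequality for every exponent $p<p_*$. No counterexample satisfies this inequality for $p=p_*$, and none has its density in $L^p(\omega^+)$ for some $p>p_*$, although the density may belong to $L^{p_*}(\omega^+)$.
\end{abstract}

\maketitle

\section{Introduction}

A two-phase problem for harmonic measure asks how much of the geometry of an interface can be read from the harmonic measures on its two sides. Throughout the paper, $\Omega^+\subset\R^{n+1}$, $n\geq1$, is a bounded NTA domain such that $\Omega^-=\R^{n+1}\setminus\overline{\Omega^+}$ is also NTA, and $\omega^\pm$ are the harmonic measures of $\Omega^\pm$ with fixed poles. If these measures are mutually absolutely continuous, then almost every boundary point is a tangent point \cite{BCGJ,AMT1} (see \cite{AMTV} for general domains), and so the outer unit normal $N$ of $\Omega^+$ is defined $\omega^\pm$-a.e. By \cite{AMT2}, the condition $\omega^-\in A_\infty(\omega^+)$ holds exactly when $\Omega^+$ and $\Omega^-$ have joint big pieces of chord-arc subdomains. Stronger assumptions on the density were studied by Kenig and Toro \cite{KT4} and by Engelstein \cite{En}.

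In the VMO class, the work of Prats and Tolsa \cite{PT} and of Tolsa and Toro \cite{TT} gives the following characterization. We denote by $m_{\mu,B}$ the mean over $B$ with respect to $\mu$, and by $N_B$ the unit normal, directed towards $\Omega^-$, of a hyperplane that best approximates $\partial\Omega^+$ in $B$.

\begin{theorema}[\cite{PT,TT}]
If $\Omega^+$ is $\delta$-Reifenberg flat and $\delta$ is sufficiently small, the following are equivalent.
\begin{itemize}
\item[(a)] The measures $\omega^\pm$ are mutually absolutely continuous and $\log\frac{d\omega^-}{d\omega^+}\in\vmo(\omega^+)$.
\item[(b)] $\Omega^+$ is vanishing Reifenberg flat, $\omega^-\in A_\infty(\omega^+)$, and
\begin{equation}\label{eqNB}
m_{\omega^+,B}\big(|N-N_B|\big)\to0\quad\text{uniformly as }r(B)\to0.
\end{equation}
\item[(c)] $\Omega^+$ is a chord-arc domain and $N\in\vmo(\HH^n|_{\partial\Omega^+})$.
\end{itemize}
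\end{theorema}

The one-phase theory of Kenig and Toro \cite{KT1,KT2,KT3} suggests replacing \eqref{eqNB} by a condition on $N$ alone. This leads to the question, left open in \cite{PT,TT}, of whether (a) follows from
\begin{itemize}
\item[(b$'$)] $\Omega^+$ is vanishing Reifenberg flat, $\omega^-\in A_\infty(\omega^+)$, and $N\in\vmo(\omega^+)$.
\end{itemize}
Tolsa gave a negative answer in the plane.

\begin{theoremb}[\cite{To}]
Some domain $\Omega^+\subset\R^2$ satisfies \textup{(b$'$)}, with $N$ constant $\omega^+$-a.e., and does not satisfy \textup{(a)}.
\end{theoremb}

The $A_\infty$ condition says that $\omega^-$ belongs to the reverse H\"older class $RH_p(\omega^+)$ for some unspecified $p>1$, whereas (a) implies this for all $p<\infty$. We find the exact point between these extremes at which the answer to the question changes. In every dimension it is
$$p_*=\frac{2+\sqrt5}4=1.059\ldots,\qquad\text{the root larger than $1$ of }\ 16\,p(p-1)=1.$$
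Our first result strengthens Theorem B and extends it to $\R^{n+1}$.

\begin{theorem}\label{teo1}
For every $n\geq1$ there is a bounded vanishing Reifenberg flat domain $\Omega^+\subset\R^{n+1}$, homeomorphic to a ball, such that $N=(1,0,\ldots,0)$ $\omega^+$-a.e.,
$$\omega^-\in RH_p(\omega^+)\quad\text{and}\quad\omega^+\in RH_p(\omega^-)\qquad\text{for all }1<p<p_*,$$
and $\log\frac{d\omega^-}{d\omega^+}\notin\vmo(\omega^+)$.
\end{theorem}

The range of exponents cannot be enlarged. Beyond $p_*$, plain integrability of the density gives a positive answer, and neither the $A_\infty$ condition nor vanishing flatness has to be assumed.

\begin{theorem}\label{teo2}
For $n\geq1$ and $p>p_*$ there is $\delta=\delta(n,p)>0$ with the following property. Let $\Omega^+\subset\R^{n+1}$ be $\delta$-Reifenberg flat, with $\omega^+$ and $\omega^-$ mutually absolutely continuous. Suppose that, for one of the two choices of sign,
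$$\frac{d\omega^\mp}{d\omega^\pm}\in L^p(\omega^\pm)\qquad\text{and}\qquad N\in\vmo(\omega^\pm).$$
Then \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\end{theorem}

Thus (b$'$) does imply (a) if the density is bounded or square integrable. Also, the density in Tolsa's example belongs to no $L^p(\omega^+)$ with $p>p_*$. At the exponent $p_*$ itself the two kinds of hypotheses behave differently.

\begin{theorem}\label{teo3}
Let $n\geq1$.
\begin{itemize}
\item[(i)] If $\Omega^+\subset\R^{n+1}$ satisfies \textup{(b$'$)} and $\omega^-\in RH_{p_*}(\omega^+)$, then \textup{(a)} holds.
\item[(ii)] There is $\Omega^+\subset\R^{n+1}$ satisfying \textup{(b$'$)} and $\frac{d\omega^-}{d\omega^+}\in L^{p_*}(\omega^+)$ for which \textup{(a)} fails.
\end{itemize}
\end{theorem}

Here is the heuristic behind the value of $p_*$. As the scale decreases, the direction of a planar boundary and half the logarithm of the density perform uncorrelated random walks with equal variances. The density is a martingale, so the mean of its $p$-th power grows at the rate $2p(p-1)$ per unit of variance. The probability that the direction has not yet left an interval of length $2\pi$ decays at the rate $1/8$. The two rates agree when $p=p_*$.

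The rigorous substitute for this heuristic is Lemma \ref{lemmain}, which is used both for the counterexample and for Theorem \ref{teo2}. Its proof combines a linearized relation between the density and the Hessian of the Green function with an identity of Rellich type.

The idea of stopping the walk of directions when the normal reaches a prescribed vector is due to Tolsa \cite{To}. We implement it through the conformal map instead of a snowflake, using a smooth set in the spirit of Kahane \cite{Ka} and Hungerford \cite{Hu} (see also \cite{AAN}). A related example, an asymptotically conformal chord-arc curve that is not asymptotically smooth, was given by Matsuzaki and Tao \cite{MT}. The proof of Theorem \ref{teo3}(ii) also relies on a theorem of Wei and Matsuzaki \cite{WM}.

\section{Preliminaries}

Implicit constants in $\lesssim$ and $\approx$ depend only on $n$ and on the exponent $p>1$ under consideration, unless we say otherwise. Constants $C_\Omega,c_\Omega$ may also depend on the domain and the poles. A ball denoted by $B$ is centered in $\partial\Omega^+$ and has radius $r$. A ball or a distance is called \emph{small} if it is below a threshold that may depend on the domain and on all fixed data, but not on the location.

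\subsection{Reifenberg flat domains, VMO and reverse H\"older classes}

The domain $\Omega^+$ is \emph{$\delta$-Reifenberg flat} if for every small ball $B$ there is a hyperplane $L$ with the following properties. Each of $\partial\Omega^+\cap B$ and $L\cap B$ lies within $\delta r$ of $L$ and of $\partial\Omega^+$, respectively, and one of the two components of $\{X\in B:\dist(X,L)\geq2\delta r\}$ lies in $\Omega^+$ and the other in $\Omega^-$. It is \emph{vanishing Reifenberg flat} if this holds for every $\delta>0$. For $\delta$ small enough, both sides satisfy the corkscrew and Harnack chain conditions at small scales, with dimensional constants \cite{KT1}. We refer to \cite{JK} for NTA domains. A chord-arc domain is an NTA domain with Ahlfors regular boundary.

We always assume that $\delta$ is small in terms of $n$ and $p$. The letter $\ve$ denotes a quantity, possibly different at each occurrence, that can be made less than any prescribed positive number by first choosing $\delta$, \emph{depending only on $n$, $p$ and that number}, and then passing to small scales. In a vanishing Reifenberg flat domain, $\ve$ simply tends to $0$ with the scale.

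A function $\varphi$ is in $\vmo(\mu)$ if $m_{\mu,B}(|\varphi-m_{\mu,B}\varphi|)\to0$ uniformly as $r\to0$. We write $\mu'\in RH_p(\mu)$ if $\mu'=h\mu$ and $m_{\mu,B}(h^p)\leq A\,(m_{\mu,B}h)^p$ for some $A$ and all $B$. For doubling measures on $\partial\Omega^+$ it is enough to check this on small balls. By Gehring's lemma \cite[Chapter 3]{BB}, the inequality on small balls then holds with some exponent $p+s$. For $p$ in a compact subset of $(1,\infty)$, the gain $s>0$ depends only on that subset and on the reverse H\"older and doubling constants on small balls.

\subsection{The Green function}

Let $\Omega$ be one of $\Omega^\pm$, and let $\Omega'$ be the other. Let $\omega,\omega'$ be their harmonic measures and $u,u'$ their Green functions, extended by zero, so that $\Delta u=\omega$ and $\Delta u'=\omega'$ away from the poles. Put $m_B=m_{\omega,B}$ and $d(X)=\dist(X,\partial\Omega)$. We call $X\in B\cap\Omega$ a \emph{corkscrew point} of $B$ if $d(X)\geq r/4$. For a small ball $B$ with corkscrew point $X$, the estimates of \cite{JK} give
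\begin{equation}\label{eqcfms}
\sup_Bu\approx u(X)\approx r^{1-n}\omega(B),\qquad\omega(2B)\lesssim\omega(B),
\end{equation}
and, for some $\alpha=\alpha(n)\in(0,1)$,
\begin{equation}\label{eqkernel}
\frac{d\omega^X}{d\omega}\approx\frac1{\omega(B)}\ \text{ on }B,\qquad
\frac{d\omega^X}{d\omega}\lesssim\frac{2^{-k\alpha}}{\omega(2^kB)}\ \text{ on }2^kB\setminus2^{k-1}B.
\end{equation}
The last bound holds as long as $2^kB$ is small, and $d\omega^X/d\omega\leq C_\Omega r^\alpha$ on the rest of the boundary. The implicit constants here are dimensional.

We also use the standard compactness of blow-ups \cite{KT1,KT2}. Rescale a sequence of such domains around boundary points, at sufficiently small scales, and normalize the Green functions at corkscrew points. Along a subsequence, the domains and their boundaries converge locally in Hausdorff distance to an NTA domain and its boundary. The Green functions converge locally uniformly to a function that is positive and harmonic in the limit domain and vanishes outside it. If $\delta\to0$ along the sequence, the limit domain is a half-space, and the limit function is linear there.

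For $X,Z\in\Omega$ near the boundary, set
$$g=|\nabla u|,\qquad\nu=\frac{\nabla u}g,\qquad D=d(X)+d(Z)+|X-Z|,\qquad\Lambda=\frac{D^2}{d(X)\,d(Z)}\geq4.$$
If $X$ is a corkscrew point of $B$ and $Z\in10B$, then $\Lambda\approx r/d(Z)$.

\begin{lemma}\label{lemflat}
Let $\Omega=\Omega^\pm$. At a corkscrew point of a small ball $B$,
$$\Big|\frac{d\,g}u-1\Big|+\frac{d\,|\nabla^2u|}g+|\nu\pm N_B|\leq\ve.$$
Given $\sigma>0$, if $\delta$ is small in terms of $n$ and $\sigma$, then $g(Z)\leq\Lambda^\sigma g(X)$ whenever $D$ is small.
\end{lemma}

\begin{proof}
The left side of the first inequality is zero for a linear function in a half-space, so the inequality follows by compactness. For the second, integrate $|\nabla\log g|\leq\ve/d$ along a Harnack chain from $X$ to $Z$, which has $\lesssim\log\Lambda$ balls.
\end{proof}

In particular $\omega(B)\approx r^ng(X)$ for a corkscrew point $X$. The blow-ups at a tangent point are half-spaces, so $\nu$ converges nontangentially there to the inner normal $\nu^*=\mp N$ of $\Omega^\pm$. In general, a star will denote a nontangential limit.

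Let $d\mu=u\,d^{-2}\,dZ$ on $\Omega$. By \eqref{eqcfms} and a covering argument, $\mu(B\cap\{t/2<d\leq t\})\lesssim\omega(B)$ for $t\leq r$. Hence
\begin{equation}\label{eqlayer}
\int_B(d/r)^s\,d\mu\lesssim_s\omega(B)\qquad\text{for }s>0.
\end{equation}
Together with Lemma \ref{lemflat}, this gives $\int_{B\cap\Omega}d^{-s}\,dZ\lesssim r^{n+1-s}$ for $0\leq s\leq1/2$. Let $r_0$ be small. Summing over dyadic values of $D$ we get, for $0\leq s\leq1/2$ and $d(X)\leq R\leq r_0$,
\begin{equation}\label{eqschur}
\int_{\Omega\cap B(X,r_0)\cap\{D\geq R\}}\Lambda^s\,\frac{d(X)}{D^{n+2}}\,dZ\lesssim\Big(\frac{d(X)}R\Big)^{1-s}.
\end{equation}

\subsection{A Green formula}

For $x\in\partial\Omega$, let $\NN_s\Phi(x)=\sup\{|\Phi(Z)|:|Z-x|<2d(Z)<2s\}$. Recall Carleson's embedding: if $s$ is small and $\lambda$ is a measure on $\Omega\cap\{d<s\}$ with $\lambda(B)\leq A\,\omega(B)$ for all small $B$, then $\int|\Phi|\,d\lambda\lesssim A\int\NN_s\Phi\,d\omega$.

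\begin{lemma}\label{lemgreen}
Let $s$ be small. Let $\Phi\in C(\Omega)$ vanish on $\{d\geq s\}$, and suppose that $\Delta\Phi$ is a Radon measure in $\Omega$, that $\NN_s\Phi\in L^1(\omega)$, and that $\Phi^*$ exists $\omega$-a.e. Then
$$\lim_{t\to0}\int_\Omega(u-t)_+\,\Delta\Phi=\int\Phi^*\,d\omega.$$
\end{lemma}

\begin{proof}
The integral on the left equals $\int\Phi\,d\omega_t$, where $\omega_t\geq0$ is the restriction of $\Delta(u-t)_+$ to $\{d<2s\}$. Testing with a cutoff function and using \eqref{eqcfms} gives $\omega_t(B)\lesssim\omega(B)$. As $t\to0$, the measures $\omega_t$ converge weakly to $\omega$ and their supports approach $\partial\Omega$. For $\varphi\in C_c(\R^{n+1})$, Carleson's embedding and dominated convergence give
$$\limsup_{t\to0}\int|\Phi-\varphi|\,d\omega_t\lesssim\lim_{s'\to0}\int\NN_{s'}(\Phi-\varphi)\,d\omega=\int|\Phi^*-\varphi|\,d\omega.$$
The right side can be made arbitrarily small.
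\end{proof}

From now on $\eta$ denotes a smooth function with $1_B\leq\eta\leq1_{2B}$ and $|\nabla^j\eta|\lesssim r^{-j}$ for $j=1,2$.

If $H(X)=\int\varphi\,d\omega^X$, where $\varphi\in\vmo(\omega)$ is bounded, then $H^*=\varphi$ a.e. Uniformly for balls $B$ with corkscrew point $X$,
\begin{equation}\label{eqvmo}
\int|\varphi-H(X)|\,d\omega^X+d(X)|\nabla H(X)|+\frac1{\omega(B)}\int_Bu\,|\nabla H|^2\,dZ\to0\quad\text{as }r\to0.
\end{equation}
This is standard. For the first two terms use \eqref{eqkernel}. For the third, apply Lemma \ref{lemgreen} to $\eta\,|H-H(X)|^2$ and use \eqref{eqlayer}.

\section{The main estimate}\label{secmain}

In this section $\omega$ and $\omega'$ are mutually absolutely continuous and $h=d\omega'/d\omega\in L^p(\omega)$ for some $p>1$. We write
$$v(X)=\int h\,d\omega^X,\qquad\gamma=\frac{d\,|\nabla v|}v,\qquad I(B)=\int_{10B}h^p\,d\omega,\qquad\kappa=2\sqrt{p(p-1)}.$$
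Observe that $\gamma\lesssim1$ by Harnack's inequality, and that $\kappa=1/2$ exactly when $p=p_*$.

Apply Lemma \ref{lemflat} to both $\Omega$ and $\Omega'$, with $\sigma=\alpha/(100p)$. Since $m_Bh=\omega'(B)/\omega(B)$, we obtain $m_{2^kB}h\lesssim2^{2k\sigma}m_Bh$ and $m_Bh\geq c_\Omega r^{2\sigma}$. So \eqref{eqkernel} shows that
\begin{equation}\label{eqvmean}
v(X)\approx m_Bh\qquad\text{for a corkscrew point $X$ of a small ball $B$,}
\end{equation}
with dimensional constants. Consequently $\NN_sv\in L^p(\omega)$, by the maximal theorem. Also, for $D$ small,
\begin{equation}\label{eqslow}
w(Z)\lesssim\Lambda^{1/20}\,w(X)\qquad\text{for }w=v,\ v^p,\ gv,\ gv^p.
\end{equation}
From \eqref{eqlayer}, \eqref{eqvmean}, \eqref{eqslow} and Jensen's inequality,
\begin{equation}\label{eqtop}
\int_{10B}(d/r)^{1/2}\,v^p\,d\mu\lesssim v(X)^p\,\omega(B)\lesssim I(B).
\end{equation}

\subsection{The density and the Hessian of the Green function}

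We will show that $\nabla\log v$ is close to $-2\nabla\log g$. Fix $r_0$ such that all the preceding estimates hold at scales up to a large multiple of $r_0$, and define
$$\KK\varphi(X)=\int_{\Omega\cap B(X,r_0)}k(X,Z)\,\varphi(Z)\,dZ,\qquad k=\Lambda^{1/4}\frac{d(X)}{D^{n+2}},\qquad\tau=\KK\gamma+d^{1/2}.$$
By \eqref{eqschur}, $\KK1\lesssim1$, and so $\tau\lesssim1$.

Let $E$ be the fundamental solution, $\Delta E=\delta_0$. Let $\rho_X$ be a standard mollifier, radial about $X$ and supported in $B(X,d(X)/2)$, and put $\psi_{ij}=\partial_i\partial_j(E*\rho_X)$. Then $\Delta\psi_{ij}=\partial_i\partial_j\rho_X$ and $|\nabla\psi_{ij}(Z)|\lesssim D^{-n-2}$. We begin with a computation in the half-space $\R^{n+1}_+=\{Z=(z,y):y>0\}$.

\begin{lemma}\label{lemhalf}
Let $X=e_{n+1}\in\R^{n+1}_+$ and $\psi=\psi_{i,n+1}$. If $V$ is harmonic in $\R^{n+1}_+$ and $\int y\,|\nabla V|\,(1+|Z|)^{-n-2}\,dZ<\infty$, then
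$$\int_{\R^{n+1}_+}y\,\big(2\nabla V\cdot\nabla\psi+V\Delta\psi\big)\,dZ=\tfrac12\,\partial_iV(X).$$
\end{lemma}

\begin{proof}
By a small vertical translation and dominated convergence, we may assume that $V$ is smooth up to the boundary. Let $B_R^+=B(0,R)\cap\R^{n+1}_+$. The hypothesis gives $\int_{B_R^+}y|\nabla V|=o(R^{n+2})$. The $L^1$ Poincar\'e inequality holds in $B_R^+$ with the weight $y$: it is the usual one in $\R^{n+2}$, applied to $V(z,|y'|)$ with $y'\in\R^2$. Hence the weighted means of $V$ on $B_R^+$ and $B_{2R}^+$ differ by $o(R)$, and $\int_{B_R^+}y|V|=o(R^{n+3})$.

Let $\eta_R$ be a cutoff function for $B(0,R)$. As $R\to\infty$, these bounds give
$$\int_{\R^n}\eta_R\,\psi V\,dz=\int_{\R^{n+1}_+}y\,\Delta(\eta_R\psi V)\,dZ\longrightarrow\int_{\R^{n+1}_+}y\,\big(2\nabla V\cdot\nabla\psi+V\Delta\psi\big)\,dZ.$$
Let $P$ and $G$ be the Poisson kernel and the Green function of the half-space. We have $\psi(z,0)=\frac12\partial_{X_i}P(X,z)$. By Green's representation of $\eta_RV$, the integral on the left equals
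$$\tfrac12\,\partial_iV(X)+\tfrac12\int\partial_{X_i}G(X,Z)\,\Delta(\eta_RV)\,dZ.$$
Since $|\nabla_XG|\lesssim y|Z|^{-n-1}$ for large $|Z|$, the last integral tends to $0$.
\end{proof}

\begin{lemma}\label{lemlin}
At points where $d$ is small,
$$\gamma+\frac{d\,|\nabla^2u|}g\lesssim\tau,\qquad d\,\big|\nabla\log v+2\nabla\log g\big|\leq\ve\tau,\qquad\gamma\leq\ve.$$
\end{lemma}

\begin{proof}
The function $u|\nabla v|\approx gv\gamma\leq C_\Omega d^{-1/20}$ is integrable near $\partial\Omega$. For a test function $\varphi$ supported near $\partial\Omega$, Lemma \ref{lemgreen} applied to $\varphi v$ yields
$$\int u'\Delta\varphi=\int\varphi\,h\,d\omega=\int_\Omega u\,\big(v\Delta\varphi+2\nabla v\cdot\nabla\varphi\big).$$
Take $\varphi$ to be $\psi_{ij}$ times a cutoff function that equals $1$ on $B(X,r_0/2)$ and is supported in $B(X,r_0)$. By the mean value property, $\int u\,\Delta\psi_{ij}=\partial_i\partial_ju(X)$. Therefore
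\begin{equation}\label{eqrep}
v(X)\,\partial_i\partial_ju(X)=-\int_{\Omega\cap B(X,r_0)}u\,\Big(2\nabla v\cdot\nabla\psi_{ij}+\big(v-v(X)\big)\Delta\psi_{ij}\Big)\,dZ+O(C_\Omega).
\end{equation}
Multiply this by $d(X)/(gv)(X)$. The error becomes at most $C_\Omega d(X)^{19/20}$, which is $o(\tau(X))$ as $d(X)\to0$. By \eqref{eqslow},
\begin{equation}\label{eqdom}
\frac{d(X)}{(gv)(X)}\,\frac{u(Z)\,|\nabla v(Z)|}{D^{n+2}}\lesssim\Lambda^{-1/5}\,k(X,Z)\,\gamma(Z).
\end{equation}
Interior estimates give $d(X)|\nabla v|\lesssim v(X)\tau(X)$ on $B(X,d(X)/2)$. This controls $\gamma(X)$ and the term with $\Delta\psi_{ij}$, and the first inequality follows.

Suppose that the second inequality fails. Then there are $c>0$ and domains $\Omega_l$, with $\delta_l\to0$, containing points $X_l$ at which its left side is at least $c\,t_l$, where $t_l=\tau(X_l)$. We may take $d(X_l)$ as small as we wish, depending on $\Omega_l$. In particular, the normalized error in \eqref{eqrep} is $o(t_l)$. Rescale and normalize so that $X_l=X=e_{n+1}$ and $d(X)=u_l(X)=v_l(X)=1$. Passing to a subsequence, $\Omega_l\to\R^{n+1}_+$ and $u_l\to y_+$.

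By \eqref{eqdom}, the harmonic functions $V_l=(v_l-1)/t_l$ satisfy
$$\int\Lambda^{1/5}\,u_l\,|\nabla V_l|\,D^{-n-2}\,dZ\lesssim1,$$
the integral being over the rescaled region in \eqref{eqrep}. So a subsequence converges locally uniformly in $\R^{n+1}_+$ to a function $V$ satisfying the hypothesis of Lemma \ref{lemhalf}. Divide \eqref{eqrep} by $t_l$. The region $\{\Lambda>L\}$ contributes $O(L^{-1/5})$, uniformly in $l$, while $\{\Lambda\leq L\}$ eventually lies in a compact subset of $\R^{n+1}_+$. We can therefore pass to the limit, and Lemma \ref{lemhalf} gives
$$t_l^{-1}\,\partial_i\partial_{n+1}u_l(X)\to-\tfrac12\,\partial_iV(X).$$
Now $\nabla u_l(X)\to e_{n+1}$, and $t_l^{-1}\nabla^2u_l(X)$ is bounded. Hence $t_l^{-1}\nabla\log g_l(X)\to-\frac12\nabla V(X)$. Since $t_l^{-1}\nabla\log v_l(X)\to\nabla V(X)$, we have a contradiction.

The third inequality follows from the second, Lemma \ref{lemflat}, and $\tau\lesssim1$.
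\end{proof}

\begin{lemma}\label{lemsquare}
For small balls, $\int_{2B}\tau^2v^p\,d\mu\lesssim I(B)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemgreen} to $v^p$ times a cutoff function for $4B$. We have $\Delta v^p=p(p-1)\gamma^2v^pd^{-2}$, and \eqref{eqtop} bounds the terms containing derivatives of the cutoff. By monotone convergence,
\begin{equation}\label{eqenergy}
\int_{4B}\gamma^2v^p\,d\mu\lesssim I(B).
\end{equation}
By Cauchy--Schwarz and \eqref{eqschur}, in $2B$ we have
$$\tau^2\lesssim\KK(\gamma^2)+d\lesssim\KK(\gamma^21_{4B})+(d/r)^{1/2}.$$
The last term is handled by \eqref{eqtop}. For $Z\in4B\cap\Omega$, \eqref{eqslow} and \eqref{eqschur}, with the two variables exchanged, give
$$\int_{2B}k(X,Z)\,v(X)^p\,d\mu(X)\lesssim(gv^p)(Z)\int_{2B\cap\Omega}\frac{\Lambda^{3/10}}{D^{n+2}}\,dX\lesssim\frac{v(Z)^p\,u(Z)}{d(Z)^2}.$$
The lemma now follows from Fubini's theorem and \eqref{eqenergy}.
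\end{proof}

\subsection{Testing the density against functions of the normal}

Let $\chi(\xi,e)$ be a smooth function on $S^n\times\R^{n+1}$. In this subsection, the constants and the choice of $\delta$ may also depend on $\chi$. Let $H$ be the harmonic extension of a function in $\vmo(\omega)$ with values in the closed unit ball of $\R^{n+1}$. Set
$$F=\chi(\nu,H),\qquad\QQ=\sum_{i=1}^{n+1}\nabla^2_\xi\chi\,(\partial_i\nu,\partial_i\nu)+\kappa^2\chi\,|\nabla\nu|^2.$$
Here $\nabla_\xi$ and $\nabla_\xi^2$ are the gradient and Hessian on the sphere, and everything is evaluated at $(\nu,H)$.

\begin{lemma}\label{lemmain}
If $X$ is a corkscrew point of a small ball $B$, then
$$\bigg|\int\eta\,F^*h^p\,d\omega-F(X)\,v(X)^p\int\eta\,d\omega-\int_\Omega\eta\,u\,v^p\,\QQ\,dZ\bigg|\leq\ve\,I(B).$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemgreen} to $\eta Fv^p$. The estimates below show that $u\,\Delta(\eta Fv^p)$ is integrable, so that
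\begin{equation}\label{eqsplit}
\int\eta F^*h^p\,d\omega=\int u\,Fv^p\,\Delta\eta+2\int u\,\nabla\eta\cdot\nabla(Fv^p)+\int u\,\eta\,\Delta(Fv^p).
\end{equation}

\emph{Step 1: the cutoff terms.} By Lemmas \ref{lemflat} and \ref{lemlin} and by \eqref{eqvmo}, $d\,|\nabla(Fv^p)|\leq\ve v^p$. So the middle term in \eqref{eqsplit} is at most $\ve I(B)$ in absolute value, by \eqref{eqtop}. Integrating along a Harnack chain and using \eqref{eqslow}, we get
$$|(Fv^p)(Z)-(Fv^p)(X)|\leq\ve\,(r/d(Z))^{1/10}\,v(X)^p\qquad\text{for }Z\in2B\cap\Omega.$$
Since $\int u\,\Delta\eta=\int\eta\,d\omega$, it follows from \eqref{eqlayer} that the first term differs from $F(X)v(X)^p\int\eta\,d\omega$ by at most $\ve I(B)$.

\emph{Step 2: the Laplacian.} Let $M=\nabla^2u/g$, a symmetric traceless matrix, and let $q=\nabla\log g=M\nu$. Then $\partial_i\nu=Me_i-q_i\nu$ and $|\nabla\nu|^2=|M|^2-|q|^2$. The vector $b=\sum_iq_i\,\partial_i\nu=Mq-|q|^2\nu$ is orthogonal to $\nu$, and the equation $\Delta(g\nu)=0$ gives
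\begin{equation}\label{eqlapnu}
\Delta\nu=-2b-|\nabla\nu|^2\nu.
\end{equation}
Expand $\Delta(Fv^p)$, using that $H$ and $v$ are harmonic, and replace $\nabla\log v$ by $-2q$ by means of Lemma \ref{lemlin}. The result is
\begin{equation}\label{eqexpand}
v^{-p}\Delta(Fv^p)=\QQ-(2+4p)\,\nabla_\xi\chi\cdot b+\kappa^2\chi\,\big(|q|^2-|\nabla\nu|^2\big)+\mathcal E,
\end{equation}
where
$$|\mathcal E|\lesssim\ve\,\frac{\tau^2}{d^2}+\frac\tau d\,|\nabla H|+|\nabla H|^2.$$
By \eqref{eqvmean}, $\NN_{2r}(1_{2B}v)$ is bounded by a multiple of the Hardy--Littlewood maximal function of $1_{10B}h$. So \eqref{eqvmo} and Carleson's embedding give $\int_{2B}u\,v^p|\nabla H|^2\leq\ve I(B)$. By Lemma \ref{lemsquare} and Cauchy--Schwarz, $\int\eta\,u\,v^p|\mathcal E|\leq\ve I(B)$.

\emph{Step 3: cancellation.} The two middle terms in \eqref{eqexpand} add up to $S\cdot Y$, where
$$S=b+\tfrac12\big(|q|^2-|\nabla\nu|^2\big)\nu=M^2\nu-\tfrac12|M|^2\nu,\qquad Y=-(2+4p)\nabla_\xi\chi+2\kappa^2\chi\,\nu.$$
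We have $|Y|\lesssim1$ and $d\,|\nabla Y|\leq\ve$. The matrix
$$T=(\nabla^2u)^2-\tfrac12|\nabla^2u|^2\,\mathrm{Id}$$
is divergence free, because $u$ is harmonic, and $T\nabla u=g^3S$. Testing $\operatorname{div}T=0$ against $(u-t)_+^2\,\eta\,v^pg^{-3}Y$ gives
$$2\int(u-t)_+\,\eta\,v^p\,S\cdot Y=-\int(u-t)_+^2\;T:\nabla\big(\eta\,v^pg^{-3}Y\big).$$
Since $u\approx d\,g$, the integrand on the right is $\lesssim u\,v^p|M|^2(\ve+d/r)1_{2B}$. Moreover $d\,|M|\lesssim\min(\tau,\ve)$. Letting $t\to0$, Lemma \ref{lemsquare} and \eqref{eqtop} give $|\int u\,\eta\,v^p\,S\cdot Y|\leq\ve I(B)$. This completes the proof.
\end{proof}

\begin{rem}\label{remangle}
Let $n=1$, and let $\theta$ be a continuous branch of the argument of $\nu$, or of $-\nu$, in $\Omega\cap C_0B$. Here $C_0$ is large enough for this set to contain the Harnack chains of Step 1. Then Lemma \ref{lemmain} also holds for $F=\chi(\theta)$, where $\chi\in C^2(\R)$ is bounded together with its first two derivatives, and
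$$\QQ=\big(\chi''(\theta)+\kappa^2\chi(\theta)\big)|\nabla\theta|^2.$$
Indeed, $F$ is locally a function of $\nu$, and the vector field $Y$ is well defined, so the proof is unchanged.
\end{rem}

The term $\ve I(B)$ will be absorbed as follows.

\begin{lemma}\label{lemiter}
There is $\ve_0=\ve_0(n,p)>0$ such that, if $A\geq1$ and
$$\int_Bh^p\,d\omega\leq A\,(m_Bh)^p\,\omega(B)+\ve_0\,I(B)$$
for all small balls, then $m_B(h^p)\leq3A\,(m_Bh)^p$ for all sufficiently small balls.
\end{lemma}

\begin{proof}
Let $J(B)=(m_Bh)^p\omega(B)$. Both harmonic measures are doubling, so we can choose $\ve_0$ with $\ve_0J(10B)\leq\frac12J(B)$. Iterate the hypothesis $k$ times, until $10^kB$ reaches a fixed size. Then $J(10^kB)\geq c_\Omega$, and so $\ve_0^k\leq C_\Omega2^{-k}J(B)$. Hence
$$\int_Bh^p\,d\omega\leq2A\,J(B)+C_\Omega2^{-k}\,\|h\|_{L^p(\omega)}^p\,J(B).$$
Finally, $k\to\infty$ as $r\to0$.
\end{proof}

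\section{Construction of the domain}\label{secconstr}

We now prove Theorem \ref{teo1}. We use three known facts about an analytic function $f$ in the unit disc $\mathbb D$ with $f'=e^L$.
\begin{itemize}
\item If $\sup(1-|z|^2)|L'(z)|<1$, then $f$ is a conformal map onto a bounded quasidisc (Becker \cite{Be}).
\item The boundary of a quasidisc $f(\mathbb D)$ is asymptotically conformal if and only if $L$ is in the little Bloch space, that is, $(1-|z|)|L'(z)|\to0$ as $|z|\to1$ \cite[Theorem 11.1]{Po}. In this case $f(\mathbb D)$ is vanishing Reifenberg flat.
\item For a quasidisc $f(\mathbb D)$, we have $L\in\mathrm{BMOA}$ if and only if the conformal welding is strongly quasisymmetric, that is, $\omega^-\in A_\infty(\omega^+)$ (Astala and Zinsmeister \cite{AZ}; see also \cite{SW}).
\end{itemize}

\subsection{A smooth set}

For a function $s$ on $[0,2\pi]$, regarded as a function on the circle, let $Ps$ be its Poisson extension. Put $\beta_s(z)=(1-|z|)|\nabla Ps(z)|$, so that $\beta_s\lesssim\|s\|_\infty$.

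\begin{lemma}\label{lemset}
For every $a\in(0,1)$ there is a measurable function $\phi:[0,2\pi]\to\{0,1\}$ with the following properties. It vanishes near $0$ and satisfies $\phi(2\pi-t)=1-\phi(t)$ a.e. Moreover, $s(t)=2\pi\phi(t)-t$ satisfies $\beta_s\lesssim a$, and $\beta_s(z)\to0$ as $|z|\to1$.
\end{lemma}

\begin{proof}
Choose a smooth $\phi_0:[0,2\pi]\to[0,1]$ that vanishes near $0$ and satisfies $\phi_0(2\pi-t)=1-\phi_0(t)$ and $|2\pi\phi_0(t)-t|\leq a$. Define
$$\phi_{j+1}=\phi_j+w_j,\qquad w_j(t)=a_j\,\phi_j(t)\big(1-\phi_j(t)\big)\sin(\lambda_jt),\qquad a_j=\frac a{\sqrt{j+1}},$$
with integers $\lambda_j$ to be chosen. Each $\phi_j$ takes values in $[0,1]$, has the same symmetry as $\phi_0$, and equals $\phi_0$ near $0$ and near $2\pi$. The functions $w_j$ and $2\pi\phi_0-t$ are smooth on the circle.

We choose the $\lambda_j$ together with radii $0=R_0<R_1<\cdots\to1$. Given $R_j$, the Riemann--Lebesgue lemma allows us to take $\lambda_j$ so large that
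$$|\langle w_j,\phi_i\rangle|\leq2^{-j}\ \ (i\leq j),\qquad\|w_j\|_2^2\geq\tfrac13a_j^2\,\|\phi_j(1-\phi_j)\|_2^2,\qquad\beta_{w_j}\leq2^{-j}a\ \text{ for }|z|\leq R_j.$$
Then we take $R_{j+1}$ so close to $1$ that $\beta_{w_j}\leq2^{-j}a$ for $|z|\geq R_{j+1}$.

Since $\|\phi_{j+1}\|_2^2\geq\|\phi_j\|_2^2+\|w_j\|_2^2-2^{1-j}$, the sequence $\|\phi_j\|_2$ converges and $\sum\|w_j\|_2^2<\infty$. For $l>i$,
$$\|\phi_l-\phi_i\|_2^2\leq\|\phi_l\|_2^2-\|\phi_i\|_2^2+2^{2-i},$$
so $\phi_j$ converges in $L^2$ to some $\phi$. Because $\sum a_j^2=\infty$, we must have $\phi(1-\phi)=0$ a.e.

Finally, $\beta_s\leq\beta_{2\pi\phi_0-t}+2\pi\sum_j\beta_{w_j}$. If $R_l\leq|z|<R_{l+1}$, then $\beta_{w_l}(z)\lesssim a_l$, and $\beta_{w_j}(z)\leq2^{-j}a$ for all $j\neq l$. This gives $\beta_s\lesssim a$. Each term tends to $0$ as $|z|\to1$, so $\beta_s\to0$ by dominated convergence.
\end{proof}

\subsection{The planar domain}\label{secplane}

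Take $a$ small in Lemma \ref{lemset}. As a function on the circle, $s$ is odd. Let $L$ be analytic in $\mathbb D$ with $\operatorname{Im}L=Ps$ and $L(0)=0$, and set
$$f(z)=\int_0^ze^{L(\zeta)}\,d\zeta,\qquad\Omega^+=f(\mathbb D).$$
Since $\operatorname{Im}L$ is bounded, $L\in\mathrm{BMOA}$. By the three facts above, $\Omega^+$ is a bounded vanishing Reifenberg flat quasidisc with $\omega^-\in A_\infty(\omega^+)$. It is symmetric with respect to the real axis. The choice of poles is immaterial, since a change of poles multiplies the density by a positive continuous function. We take $f(0)$ as the interior pole.

At the point $f(z)$, the vector $-\nu$ has the direction of $zf'(z)$. Its argument is thus
$$\theta=\arg z+Ps(z).$$
For $0<t<2\pi$, the boundary value of $\theta$ at $f(e^{it})$ is a.e.\ equal to $t+s(t)=2\pi\phi(t)$. Near $z=1$, the branch with $\arg z$ close to $0$ has boundary values $0$. Therefore $N=(1,0)$ a.e. More precisely, near each small ball there is a branch of $\theta$ with
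\begin{equation}\label{eqtwo}
\theta^*\in\{0,2\pi\}\qquad\text{a.e.}
\end{equation}

The same is true from the exterior. Let $\theta^-$ be a branch, near the given ball, of the argument of the field $\nu$ of $\Omega^-$. Let $X^\pm\in\Omega^\pm$ be corkscrew points of a smaller ball centered on the corresponding boundary arc. By Lemma \ref{lemflat}, $\theta^-(X^-)-\theta(X^+)$ is close to a multiple of $2\pi$. This multiple does not depend on the corkscrew points, and it is locally constant as a function of the center and the radius. So it is constant, and after subtracting it we have $(\theta^-)^*=\theta^*$ a.e.

\begin{lemma}\label{lemrh}
For $1<p<p_*$ we have $\omega^-\in RH_p(\omega^+)$ and $\omega^+\in RH_p(\omega^-)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be either of $\Omega^\pm$, and let $h=d\omega'/d\omega$. Suppose first that $1<p<p_*$ and that $h\in L^p(\omega)$. Then $\kappa<1/2$. We use Remark \ref{remangle} with
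$$\chi(\theta)=\cos\big(\kappa(\theta-\pi)\big).$$
Then $\QQ=0$ and $F\leq1$, while $F^*=\cos(\kappa\pi)>0$ by \eqref{eqtwo}. Hence
$$\cos(\kappa\pi)\int_Bh^p\,d\omega\leq v(X)^p\,\omega(2B)+\ve I(B).$$
By \eqref{eqvmean} and Lemma \ref{lemiter}, on small balls
\begin{equation}\label{eqapriori}
m_B(h^p)\leq\frac C{\cos(\kappa\pi)}\,(m_Bh)^p,
\end{equation}
where $C$ is an absolute constant.

It remains to remove the assumption $h\in L^p(\omega)$. The $A_\infty$ condition gives $p_0:=\sup\{p:h\in L^p(\omega)\}>1$. If $p_0<p_*$, the constant in \eqref{eqapriori} stays bounded as $p\uparrow p_0$. Gehring's lemma then gives a gain of integrability that is uniform in $p$, which contradicts the definition of $p_0$. So $p_0\geq p_*$, and \eqref{eqapriori} holds for all $1<p<p_*$.
\end{proof}

\subsection{Higher dimensions}

Let $n\geq2$. Given a planar domain $\Omega^+$, define
\begin{equation}\label{eqrot}
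\wt\Omega^\pm=\big\{(x_1,\rho\zeta):(x_1,\rho)\in\Omega^\pm,\ \rho\geq0,\ \zeta\in S^{n-1}\big\}\subset\R^{n+1}.
\end{equation}
Objects associated with these domains carry a tilde.

\begin{lemma}\label{lemrot}
Suppose that $\Omega^+$ and $\wt\Omega^+$ are vanishing Reifenberg flat, with NTA complements. There is $c>0$ such that, for every $\wt x=(x_1,\rho\zeta)\in\partial\wt\Omega^+$ with $\rho>0$, there are numbers $a^\pm>0$ with
$$\wt\omega^\pm\approx a^\pm\,\big(\omega^\pm\times\HH^{n-1}|_{S^{n-1}}\big)\qquad\text{on }B(\wt x,c\rho).$$
The constant $c$ and the implicit constants do not depend on $\wt x$.
\end{lemma}

\begin{proof}
Fix one of the two signs. Let $B=B(\wt x,r)$ with $r=c_1\rho$, where $c_1$ is small. Multiply the planar Green function $u$ by a constant so that its supremum over $B((x_1,\rho),r)$ is $1/4$, and let $\hat u(y_1,y')=u(y_1,|y'|)$. In $B\cap\wt\Omega$ we have $|\Delta\hat u|\lesssim|\nabla u|/\rho$.

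By Lemma \ref{lemflat}, $u\gtrsim(d/r)^2$, and so $u^{-1/2}|\nabla u|\approx u^{1/2}/d\gtrsim1/r$. If $c_1$ is small enough, it follows that
$$\Delta(\hat u^{3/2})\geq\tfrac34u^{-1/2}|\nabla u|^2-|\Delta\hat u|\geq|\Delta\hat u|.$$
Thus $\hat u+\hat u^{3/2}$ is subharmonic and $\hat u-\hat u^{3/2}$ is superharmonic, and both lie between $\frac12\hat u$ and $\frac32\hat u$. By the maximum principle, the harmonic function in $B\cap\wt\Omega$ with the same boundary values as $\hat u$ is comparable to $\hat u$. By the boundary Harnack principle, $\wt u$ is comparable to a constant multiple of $\hat u$ in a smaller concentric ball. Now \eqref{eqcfms} compares the two measures on all balls contained in a still smaller one, and differentiation of measures gives the lemma.
\end{proof}

Apply \eqref{eqrot} to the domain of Subsection \ref{secplane}. By symmetry, $\wt\Omega^+$ is homeomorphic to a ball, and its boundary meets the axis only at the two points $f(\pm1)$. On the axis the planar field $\nu$ is horizontal. So, by Lemma \ref{lemflat}, the blow-ups of $\wt\Omega^+$ at these two points are half-spaces orthogonal to the axis.

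Fix $\lambda>0$, and consider a small ball centered in $\partial\wt\Omega^+$ at distance $\rho$ from the axis. If $r\leq\lambda\rho$, then the boundary in this ball is within $O(\lambda r)$ of a copy of $\partial\Omega^+\times\R^{n-1}$. Otherwise the ball is contained in a ball of radius $O(r/\lambda)$ centered at $f(1)$ or $f(-1)$. Letting first $r\to0$ and then $\lambda\to0$, we see that $\wt\Omega^+$ is vanishing Reifenberg flat. The sets $\wt\Omega^\pm$ are connected, and therefore NTA.

Points carry no harmonic measure. So Lemma \ref{lemrot} shows that $\wt\omega^\pm$ are mutually absolutely continuous and that $\wt N=(1,0,\ldots,0)$ a.e. With Lemma \ref{lemrh}, it also gives both reverse H\"older inequalities, uniformly, on the balls with $r\leq c\rho/10$. Call such balls good.

By doubling, it remains to consider a small ball $B$ centered at $f(\pm1)$. The part of the boundary in $2^{-k}B\setminus2^{-k-1}B$ is covered by boundedly many good balls $B'$ of radius comparable to $2^{-k}r$. Let $\wt h$ be either of the two densities, and take means with respect to its reference measure $\wt\omega$. Lemma \ref{lemflat}, applied on both sides with $\sigma$ small, gives
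$$\int_{B'}\wt h^p\,d\wt\omega\lesssim(m_{B'}\wt h)^p\,\wt\omega(B')\lesssim2^{-k(n-1/2)}\,(m_B\wt h)^p\,\wt\omega(B).$$
Summing over $k$ proves the reverse H\"older inequality on $B$.

Finally, in any dimension, let $x$ be a boundary point of the constructed domain at which the first coordinate is minimal. Then $N_{B(x,r)}\to(-1,0,\ldots,0)$ as $r\to0$, whereas $N=(1,0,\ldots,0)$ a.e. So \eqref{eqNB} fails, and by Theorem A so does (a). This proves Theorem \ref{teo1}.\qed

\section{Integrability beyond $p_*$ implies that \eqref{eqNB} holds}

In this section we prove Theorem \ref{teo2}. Let $\Omega$ be the side for which $h=d\omega'/d\omega\in L^p(\omega)$ and $N\in\vmo(\omega)$. Let $H$ be the harmonic extension of $\nu^*$. By \eqref{eqvmo}, $|H|\to1$ at the boundary. Since $p>p_*$, we have $\kappa^2>1/4$.

\begin{lemma}\label{lemclose}
We have $\omega'\in RH_p(\omega)$, and $|\nu-H|\leq\ve$ where $d$ is small.
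\end{lemma}

\begin{proof}
For a small $a>0$, let
$$\chi(\xi,e)=R-2a,\qquad R=\big(|\xi-e|^2+a^2\big)^{1/2}.$$
Suppose that $|e|=1$, and differentiate along a great circle parametrized by arc length. The function $s=|\xi-e|^2$ satisfies $s''=2-s$ and $(s')^2\leq4s-s^2$. Hence
$$R''\geq\frac{4a^2-2sa^2-s^2}{4R^3}\geq\frac{a^2}{R^3}-\frac R4.$$
Distinguishing the cases $R\leq\sqrt a$ and $R>\sqrt a$, we get
$$\chi''+\kappa^2\chi\geq\frac{a^2}{R^3}+\Big(\kappa^2-\frac14\Big)R-2\kappa^2a\geq\min\Big(1,\kappa^2-\frac14\Big)\sqrt a-2\kappa^2a.$$
Fix $a=a(p)$ so that the right side is positive. By compactness, $\chi''+\kappa^2\chi$ remains positive when $|e|$ is close to $1$. Thus $\QQ\geq0$ near $\partial\Omega$.

We have $F\geq-a$, and $F^*=-a$ a.e. Write $J=v(X)^p\int\eta\,d\omega$, so that $J\approx(m_Bh)^p\omega(B)$. Lemma \ref{lemmain} gives
\begin{equation}\label{eqkey}
\big(F(X)+a\big)J+a\Big(\int\eta\,h^p\,d\omega-J\Big)\leq\ve I(B).
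\end{equation}
Drop the first term, which is nonnegative, and apply Lemma \ref{lemiter}. We obtain $m_B(h^p)\lesssim(m_Bh)^p$ on small balls, with a constant depending only on $n$ and $p$. This is the first assertion, and it implies that $I(B)\lesssim J$.

Lemma \ref{lemmain} with $\chi\equiv1$ gives $\int\eta\,h^p\,d\omega-J\geq-\ve I(B)$. So \eqref{eqkey} yields $F(X)+a\leq\ve$, which is the second assertion.
\end{proof}

If $\Omega^+$ is only $\delta$-Reifenberg flat, this bound is small but need not tend to zero. A maximum principle improves it.

\begin{lemma}\label{lemzero}
If $\delta=\delta(n,p)$ is small enough, then $|\nu(X)-H(X)|\to0$ as $d(X)\to0$.
\end{lemma}

\begin{proof}
In an orthonormal basis whose last vector is $\nu$, the first $n$ rows of $M$ are the entries of $\nabla\nu$. Since $M$ is symmetric and traceless, $|M|\lesssim|\nabla\nu|$, and so $|b|\lesssim|\nabla\nu|^2$. For a constant unit vector $e$, \eqref{eqlapnu} gives
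$$\Delta|\nu-e|^2=2(\nu\cdot e)|\nabla\nu|^2+4\,b\cdot(e-\nu).$$
Hence there is $c_0=c_0(n)\in(0,1)$ such that $|\nu-e|^2$ is subharmonic wherever $|\nu-e|<c_0$.

By Lemma \ref{lemclose}, we can choose $\delta$, and then a small $r_1$, so that
$$|\nu(X)-H(X)|+1-\omega^X(\partial\Omega)\leq c_0/2\qquad\text{for }d(X)\leq r_1.$$
Let $U_e(X)=\int|\nu^*-e|\,d\omega^X$. In this strip, $|\nu-e|\leq U_e+c_0/2$. Choose $C_1$ with $C_1u>4$ on $\Omega\cap\{d=r_1\}$, and define
$$\Phi=\big(|\nu-e|^2-9c_0^{-1}U_e-C_1u\big)_+\ \text{ in }\Omega\cap\{d\leq r_1\},\qquad\Phi=0\ \text{ in the rest of }\Omega.$$
This function vanishes near $\{d=r_1\}$ and near every point at which $|\nu-e|\geq c_0$. It is therefore subharmonic in $\Omega$. It is also bounded, and $\Phi^*=0$ a.e. By Lemma \ref{lemgreen}, $\Delta\Phi=0$. Since $\Phi$ vanishes on an open set, $\Phi\equiv0$.

Given $X$, take $e=H(X)/|H(X)|$. Then $|\nu(X)-e|^2\leq9c_0^{-1}U_e(X)+C_1u(X)$, where $C_1$ does not depend on $e$. The right side tends to $0$ by \eqref{eqvmo}.
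\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Consider a blow-up limit $(\Omega_\infty,u_\infty)$ along any sequence of balls with radii tending to $0$. By Lemma \ref{lemzero} and the fact that $d\,|\nabla H|\to0$, the vector $\nabla u_\infty$ has a constant direction $e$. As $u_\infty$ is harmonic and $\Omega_\infty$ is connected, $u_\infty$ is affine in $\Omega_\infty$. It is positive there and vanishes on the boundary, so $\Omega_\infty$ is a half-space with inner normal $e$.

It follows that $\Omega^+$ is vanishing Reifenberg flat. It also follows that $|H(X)\pm N_B|\to0$ as $r\to0$, where $\Omega=\Omega^\pm$ and $X$ is a corkscrew point of $B$. By \eqref{eqkernel} and \eqref{eqvmo}, $m_B(|N-N_B|)\to0$ uniformly. By Lemma \ref{lemclose} the two harmonic measures are $A_\infty$-equivalent, so the same holds for the means with respect to $\omega^+$. This is (b), and Theorem A gives (a) and (c).
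\end{proof}

\section{The critical exponent}

Part (i) of Theorem \ref{teo3} is now immediate. By Gehring's lemma, the density belongs to $L^p(\omega^+)$ for some $p>p_*$, and Theorem \ref{teo2} applies.

For part (ii) we perturb the conformal welding of the planar example. The welding of a bounded quasidisc is $W=f_-^{-1}\circ f$, where $f$ and $f_-$ are the interior and exterior Riemann maps. The function $|W'|$ is the density $d\omega^-/d\omega^+$ transferred to the circle, with poles at $f(0)$ and $\infty$. A strongly quasisymmetric homeomorphism $U$ of the circle is \emph{strongly symmetric} if $\log|U'|\in\vmo$. We need the following result, in which $S_f$ is the Schwarzian derivative. It is stated in \cite{WM} with the roles of the disc and its exterior exchanged.

\begin{theorem}[{\cite[Theorem 5.1]{WM}}]\label{teoWM}
Let $W$ be strongly quasisymmetric and $U$ strongly symmetric. Let $f$ and $f_1$ be interior Riemann maps of quasidiscs with weldings $W$ and $U\circ W$. Then $|S_{f_1}-S_f|^2(1-|z|)^3\,dx\,dy$ is a vanishing Carleson measure in $\mathbb D$.
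\end{theorem}

\begin{proof}[Proof of Theorem \ref{teo3}\textup{(ii)}]
Let $f$ and $L$ be as in Subsection \ref{secplane}, with welding $W$, and put $w=|W'|$. Then $w\in L^p$ for all $p<p_*$, and $\log w\in\bmo\setminus\vmo$.

We first find $\varphi\in\vmo$ with $we^{-\varphi}\in L^{p_*}$. Choose $1<t_1<t_2<\cdots\to\infty$ so that
$$\int_{\{w>t_j\}}w^{p_*(1-2^{-j})}\leq2^{-j}.$$
Let $\varphi_j\geq0$ be a Poisson mean of $2^{-j}\min(\log^+w,\log t_{j+1})$. By dominated convergence, we can take it at a radius so close to $1$ that
$$\int_{\{t_j<w\leq t_{j+1}\}}(we^{-\varphi_j})^{p_*}\leq2^{1-j}.$$
Each $\varphi_j$ is continuous, and its $L^1$ and $\bmo$ norms are at most $C_\Omega2^{-j}$. So $\varphi=\sum_j\varphi_j$ belongs to $\vmo$, and $we^{-\varphi}\in L^{p_*}$.

Composition with a strongly quasisymmetric map preserves $\vmo$. Hence there is a strongly symmetric $U$ with $|U'|=c\exp(-\varphi\circ W^{-1})$. The map $W_1=U\circ W$ is strongly quasisymmetric, and $|W_1'|=c\,we^{-\varphi}$. Thus $|W_1'|\in L^{p_*}$ and $\log|W_1'|\notin\vmo$.

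The weldings of asymptotically conformal curves form the group of symmetric homeomorphisms \cite{GS}, which contains $W$ and $U$. So $W_1$ is the welding of a bounded vanishing Reifenberg flat quasidisc $f_1(\mathbb D)$. The function $L_1=\log f_1'$ lies in $\mathrm{BMOA}$ and in the little Bloch space. The difference $A=L_1-L$ satisfies
$$A''=S_{f_1}-S_f+\tfrac12A'\,(L_1'+L').$$
Here $|A'|^2(1-|z|)\,dx\,dy$ is a Carleson measure, and $(1-|z|)|L_1'+L'|\to0$. By Theorem \ref{teoWM}, $|A''|^2(1-|z|)^3\,dx\,dy$ is a vanishing Carleson measure, that is, $A\in\mathrm{VMOA}$. Since the normal of $f(\mathbb D)$ equals $1$ in complex notation, the normal of $f_1(\mathbb D)$, transferred to the circle, is $e^{i\operatorname{Im}A}\in\vmo$. This proves (ii) for $n=1$.

For $n\geq2$, translate $f_1(\mathbb D)$ so that its closure lies in the open upper half-plane, and apply \eqref{eqrot}. We obtain a vanishing Reifenberg flat solid torus with connected complement. By Lemma \ref{lemrot} and a finite covering, $\wt\omega^\pm$ is comparable to $\omega^\pm\times\HH^{n-1}|_{S^{n-1}}$ on the whole boundary. So the $A_\infty$ condition and the $L^{p_*}$ bound persist, and the normal $(N_1,N_2\zeta)$ belongs to $\vmo(\wt\omega^+)$.

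If (a) held for the torus, its density would belong to every $L^p$, by the John--Nirenberg inequality. The same would be true of the planar density. Theorem \ref{teo2} would then give $\log|W_1'|\in\vmo$, a contradiction.
\end{proof}

\begin{thebibliography}{AMTV}

\bibitem[AAN]{AAN} A. B. Aleksandrov, J. M. Anderson and A. Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. 79 (1999).

\bibitem[AZ]{AZ} K. Astala and M. Zinsmeister, \emph{Teichm\"uller spaces and BMOA}, Math. Ann. 289 (1991).

\bibitem[AMT1]{AMT1} J. Azzam, M. Mourgoglou and X. Tolsa, \emph{Mutual absolute continuity of interior and exterior harmonic measure implies rectifiability}, Comm. Pure Appl. Math. 70 (2017).

\bibitem[AMT2]{AMT2} J. Azzam, M. Mourgoglou and X. Tolsa, \emph{A two-phase free boundary problem for harmonic measure and uniform rectifiability}, Trans. Amer. Math. Soc. 373 (2020).

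\bibitem[AMTV]{AMTV} J. Azzam, M. Mourgoglou, X. Tolsa and A. Volberg, \emph{On a two-phase problem for harmonic measure in general domains}, Amer. J. Math. 141 (2019).

\bibitem[Be]{Be} J. Becker, \emph{L\"ownersche Differentialgleichung und quasikonform fortsetzbare schlichte Funktionen}, J. Reine Angew. Math. 255 (1972).

\bibitem[BCGJ]{BCGJ} C. J. Bishop, L. Carleson, J. B. Garnett and P. W. Jones, \emph{Harmonic measures supported on curves}, Pacific J. Math. 138 (1989).

\bibitem[BB]{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, European Mathematical Society, 2011.

\bibitem[En]{En} M. Engelstein, \emph{A two-phase free boundary problem for harmonic measure}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[GS]{GS} F. P. Gardiner and D. P. Sullivan, \emph{Symmetric structures on a closed curve}, Amer. J. Math. 114 (1992).

\bibitem[Hu]{Hu} G. J. Hungerford, \emph{Boundaries of smooth sets and singular sets of Blaschke products in the little Bloch class}, Ph.D. thesis, California Institute of Technology, 1988.

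\bibitem[JK]{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic functions in nontangentially accessible domains}, Adv. Math. 46 (1982).

\bibitem[Ka]{Ka} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. 15 (1969).

\bibitem[KT1]{KT1} C. Kenig and T. Toro, \emph{Harmonic measure on locally flat domains}, Duke Math. J. 87 (1997).

\bibitem[KT2]{KT2} C. Kenig and T. Toro, \emph{Free boundary regularity for harmonic measures and Poisson kernels}, Ann. of Math. 150 (1999).

\bibitem[KT3]{KT3} C. Kenig and T. Toro, \emph{Poisson kernel characterization of Reifenberg flat chord arc domains}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003).

\bibitem[KT4]{KT4} C. Kenig and T. Toro, \emph{Free boundary regularity below the continuous threshold: 2-phase problems}, J. Reine Angew. Math. 596 (2006).

\bibitem[MT]{MT} K. Matsuzaki and F. Tao, \emph{Characterization of asymptotically smooth chord-arc curves}, arXiv:2510.26514.

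\bibitem[Po]{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[PT]{PT} M. Prats and X. Tolsa, \emph{The two-phase problem for harmonic measure in VMO}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem[SW]{SW} Y. Shen and H. Wei, \emph{Universal Teichm\"uller space and BMO}, Adv. Math. 234 (2013).

\bibitem[To]{To} X. Tolsa, \emph{A counterexample regarding a two-phase problem for harmonic measure in VMO}, Potential Anal. (2025); arXiv:2401.14568.

\bibitem[TT]{TT} X. Tolsa and T. Toro, \emph{The two-phase problem for harmonic measure in VMO and the chord-arc condition}, arXiv:2209.14346.

\bibitem[WM]{WM} H. Wei and K. Matsuzaki, \emph{BMO Teichm\"uller spaces and their quotients with complex and metric structures}, arXiv:1811.08785.

\end{thebibliography}

\end{document}
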